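\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cutn}[1]{\lVert #1\rVert_{\square}}
\newcommand{\cutnL}[1]{\lVert #1\rVert_{\boxtimes}}
\newcommand{\deltaL}{\delta_{\boxtimes}}

\title{A short proof of compactness for Latinons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garbe, Hancock, Hladk\'y and Sharifzadeh introduced Latinons as limits of Latin squares and proved that they form a compact space. We give a short, self-contained proof of this theorem: once the rows and columns are suitably sorted, the limit is a weak limit of distribution functions. We also give short proofs of the two companion theorems, namely that left-convergence agrees with convergence in the cut distance and that every Latinon is a limit of Latin squares. For the latter, K\H{o}nig's edge-colouring theorem replaces Keevash's theorem on designs, and we obtain Latin squares of every order.
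\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives short proofs of the basic theorems about limits of Latin squares. A \emph{Latin square of order $n$} is an $n\times n$ matrix whose rows and columns are all permutations of $[n]=\{1,\dots,n\}$. Garbe, Hancock, Hladk\'y and Sharifzadeh~\cite{GHHS} compare large Latin squares through the relative order of the entries in a small random submatrix. They call the resulting notion of convergence \emph{left-convergence}, and its limit objects \emph{Latinons}. Their theory rests on three theorems.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Compactness: every sequence of Latinons has a subsequence that converges to a Latinon.
\item\label{T2} Equivalence: left-convergence is the same as convergence in a certain cut distance.
\item\label{T3} Approximation: every Latinon is a limit of Latin squares.
\end{enumerate}

The main one is~\ref{T1}. Its proof in~\cite{GHHS} encodes a Latinon as an infinite vector of two-variable functions and extends the Lov\'asz--Szegedy compactness theorem to such vectors. It then recovers the order of the rows from a limiting degree function, and rebuilds a Latinon using Carath\'eodory's extension theorem and disintegration.

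Our proof needs none of these steps. We describe a Latinon by the distribution functions of its values, which we call its \emph{slices}. In these terms the axioms of a Latinon are linear, so they survive weak limits. Each slice is close in the cut norm to a combination of boundedly many rectangles. If we sort the rows and columns by membership in the sides of these rectangles, the sides become unions of boundedly many intervals, and their endpoints converge along a subsequence. This upgrades weak convergence to convergence in the cut norm, which is enough for the densities to converge.

Slices also shorten the proof of~\ref{T2}. For~\ref{T3}, the proof in~\cite{GHHS} uses the R\"odl nibble and Keevash's theorem on designs~\cite{Keevash}. We show instead that a matrix sampled from a Latinon becomes a Latin square after we overwrite a few rows and columns and move the other entries slightly. All three theorems are proved in full, and no result of~\cite{GHHS} is used. We do not recover the explicit rates in the auxiliary counting, inverse counting and sampling lemmas of that paper.

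\subsection{Work on related limit theories}

The approximation by rectangles is the weak regularity lemma of Frieze and Kannan~\cite{FK}. Rearranging the parts of a partition into intervals, and comparing densities one factor at a time, go back to Lov\'asz and Szegedy~\cite{LS06,LS07}. Regts and Schrijver~\cite{RS} combined greedy approximation with weak compactness in place of martingales, and their scheme is the closest to our Section~\ref{sec:compact}. A different route through weak limits is due to Dole\v{z}al and Hladk\'y~\cite{DH}. Slices are the analogue of the conditional distribution functions used for permutations by Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio~\cite{HKMRS}. There are also general theories of measure-valued kernels~\cite{LS10,ADW} and of exchangeable arrays (see~\cite{DJ}). An appeal to these would move the work into the cited theorem, and we make none.

Our sampling lemma adapts a standard argument for graphons, see~\cite{BCLSV}. Lemma~\ref{lem:hilton} is Hilton's theorem on outline Latin squares~\cite{Hilton}. We apply it under conditions of the kind that appear in Ryser's embedding theorem~\cite{Ryser} and in its version for frequency squares~\cite{Ballif}. We include proofs of all the ingredients just listed that we use. Our contribution is the way they are combined for Latinons, and in particular the observation that a sample is already most of an outline Latin square.

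\subsection{Organisation of the paper}

Section~\ref{sec:basics} fixes notation, and Section~\ref{sec:latinons} states the three theorems. Section~\ref{sec:slices} introduces slices and reduces~\ref{T1} to statements about them. Sections~\ref{sec:count} and~\ref{sec:compact} contain the whole proof of~\ref{T1} for left-convergence. The cut distance and~\ref{T2} are treated in Section~\ref{sec:equiv}, and~\ref{T3} in Section~\ref{sec:approx}.

\section{Basic definitions and notation}\label{sec:basics}

\subsection{Ground spaces and the cut norm}

As in~\cite{GHHS}, a ground space is a probability space isomorphic, modulo null sets, to $[0,1]$ with the Lebesgue measure $\lambda$. Such isomorphisms preserve all the notions below, so we take every ground space to be $\Omega=[0,1]$. All sets and functions are measurable, and we ignore null sets. We write $Q=\mathbb Q\cap(0,1]$.

A \emph{relabelling} is an invertible measure preserving map of $\Omega$. Any finite ordered partition of $\Omega$ can be relabelled into consecutive intervals. For a function $F$ on $\Omega^2$ and maps $\vphi,\psi:\Omega\to\Omega$, let $F^{\vphi,\psi}(x,y)=F(\vphi(x),\psi(y))$. The \emph{cut norm} of an integrable $F$ is
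\[
\cutn{F}=\sup_{S,T\subseteq\Omega}\Bigl|\int_{S\times T}F\Bigr|\le\|F\|_1 .
\]
A function $\Omega\to[0,1]$ is an average of indicators of its level sets. Hence
\begin{equation}\label{eq:uv}
\Bigl|\int F(x,y)u(x)v(y)\dd x\dd y\Bigr|\le\cutn F\qquad\text{for all }u,v:\Omega\to[0,1].
\end{equation}

\subsection{Standard tools}

For compactness we need two textbook facts.
\begin{itemize}
\item Every bounded sequence in $L^2$ has a weakly convergent subsequence.
\item (Portmanteau theorem.) Let $X_n,X$ be random points of $[0,1]^d$, and suppose that the distribution functions of $X_n$ converge to that of $X$ at every point of $Q^d$. Then $X_n\to X$ in distribution, so $\Prob[X_n\in E]\to\Prob[X\in E]$ whenever $\Prob[X\in\partial E]=0$.
\end{itemize}
For the other two theorems we need three more.
\begin{itemize}
\item (Glivenko--Cantelli.) If $H$ is the empirical distribution function of $n$ independent uniform points of $[0,1]$, then $\gamma_n:=\Expect\sup_{z\in[0,1]}|H(z)-z|\to0$.
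\item (Hoeffding.) If $X$ is a sum of at most $N$ independent $\{0,1\}$-valued variables, then $\Prob[|X-\Expect X|>t]\le2\exp(-2t^2/N)$.
\item (K\H{o}nig.) The edges of a $d$-regular bipartite multigraph split into $d$ perfect matchings.
\end{itemize}

\section{Latinons and the main results}\label{sec:latinons}

The definitions in this section are those of~\cite{GHHS}, in probabilistic wording. A $k\times\ell$ \emph{pattern} is a $k\times \ell$ matrix containing each element of $[k\ell]$ once, and $\mathcal R(k,\ell)$ is the set of these. For a real $k\times\ell$ matrix $B$ and a pattern $A$, write $B\equiv A$ if $B_{ij}<B_{i'j'}$ whenever $A_{ij}<A_{i'j'}$. The \emph{density} $t(A,K)$ of $A$ in a Latin square $K$ is the proportion of its $k\times\ell$ submatrices $B$ with $B\equiv A$.

\begin{defi}[Semilatinons and Latinons]
A \emph{semilatinon} is a pair $(W,f)$, where $W$ is a measurable map from $\Omega^2$ to the Borel probability measures on $[0,1]$, and $f:\Omega\to[0,1]$ is measure preserving. It is a \emph{Latinon} if
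\[
\int_\Omega W(x,y)\dd y=\lambda\ \text{ for almost all }x
\qquad\text{and}\qquad
\int_\Omega W(x,y)\dd x=\lambda\ \text{ for almost all }y .
\]
\end{defi}

The function $f$ gives the position of a row or column. In~\cite{GHHS} the first condition is phrased by asking that the measure $S\times T\mapsto\int_{f^{-1}(S)}W(x,y)(T)\dd y$ have uniform marginals, and similarly for the second. This is the same, since the first marginal is uniform automatically.

\begin{defi}[Samples and densities]
The $k\times\ell$ \emph{sample} of a semilatinon $L=(W,f)$ consists of independent uniform points $x_1,\dots,x_k,y_1,\dots,y_\ell\in\Omega$ and a matrix $Z$. Given these points, the entries $Z_{ij}$ are independent with laws $W(x_i,y_j)$. For $A\in\mathcal R(k,\ell)$ let
\begin{equation}\label{eq:density}
t(A,L)=k!\,\ell!\;\Prob\bigl[f(x_1)<\dots<f(x_k),\ f(y_1)<\dots<f(y_\ell),\ Z\equiv A\bigr].
\end{equation}
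A sequence $(L_n)$ of semilatinons, or of Latin squares of growing orders, \emph{left-converges} to $L$ if $t(A,L_n)\to t(A,L)$ for every pattern $A$.
\end{defi}

Given a matrix $M$ of the same shape as $Z$, let $M^*$ be obtained by sorting its rows by $f(x_i)$ and its columns by $f(y_j)$. By symmetry, $t(A,L)=\Prob[Z^*\equiv A]$. If $L$ is a Latinon, then conditioning on $x_i$ or on $y_j$ shows that
\begin{equation}\label{eq:iid}
\text{within each row and each column of $Z$, the entries are independent and uniform.}
\end{equation}
Two entries that share no row or column are also independent. So the entries of $Z$ are almost surely distinct.

\begin{defi}[Cut distance]
Let $O^f(x,y)=\one[f(x)<f(y)]$. For semilatinons $L=(W,f)$ and $L'=(U,g)$ let
\begin{align*}
\cutnL{W-U}&=\sup_{V\subseteq[0,1]\text{ an interval}}\cutn{W(\cdot,\cdot)(V)-U(\cdot,\cdot)(V)},\\
\deltaL(L,L')&=\inf_{\vphi,\psi}\Bigl(\cutn{O^f-O^{g\circ\vphi}}+\cutn{O^f-O^{g\circ\psi}}+\cutnL{W-U^{\vphi,\psi}}\Bigr),
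\end{align*}
where $\vphi,\psi$ range over relabellings.
\end{defi}

Both norms are invariant under relabellings, so $\deltaL$ is a pseudometric. The following results are, in order, Theorem~3.13 with Proposition~8.1, Theorem~4.7, and Theorem~3.14 of~\cite{GHHS}. The last one is strengthened to give every order.

\begin{thm}[Compactness]\label{thm:compact}
Every sequence $(L_n)$ of Latinons, over arbitrary ground spaces, has a subsequence that left-converges to a Latinon $L$. Moreover, $\deltaL(L,L_n)\to0$ along this subsequence.
\end{thm}

\begin{thm}[Equivalence of convergence]\label{thm:equiv}
Latinons $L_n$ left-converge to a Latinon $L$ if and only if $\deltaL(L,L_n)\to0$.
\end{thm}

\begin{thm}[Approximation]\label{thm:approx}
For every Latinon $L$ there is a sequence $(K_n)$ that left-converges to $L$, where $K_n$ is a Latin square of order $n$.
\end{thm}

\section{Slices of Latinons}\label{sec:slices}

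The \emph{slices} of a semilatinon $(W,f)$ are the functions
\[
W_z:\Omega^2\to[0,1],\qquad W_z(x,y)=W(x,y)([0,z]),\qquad z\in Q .
\]
A probability measure on $[0,1]$ is determined by its distribution function on $Q$. Hence $(W,f)$ is a Latinon if and only if
\begin{equation}\label{eq:linear}
\int_{S\times\Omega}W_z=\int_{\Omega\times S}W_z=z\lambda(S)\qquad\text{for all }z\in Q\text{ and }S\subseteq\Omega .
\end{equation}

\begin{defi}[Slicewise convergence]
Semilatinons $L_n=(W_n,f_n)$ \emph{converge slicewise} to a Latinon $L=(W,f)$ if there are relabellings $\vphi_n,\psi_n$ such that $f_n\circ\vphi_n\to f$ and $f_n\circ\psi_n\to f$ in $L^1$, and
\[
\cutn{W_{n,z}^{\vphi_n,\psi_n}-W_z}\to0\qquad\text{for every }z\in Q .
\]
\end{defi}

The first assertion of Theorem~\ref{thm:compact} is immediate from the next two statements, which are proved in Sections~\ref{sec:count} and~\ref{sec:compact}.

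\begin{lem}[Counting lemma]\label{lem:count}
If semilatinons $L_n$ converge slicewise to a Latinon $L$, then they left-converge to $L$.
\end{lem}

\begin{prop}\label{prop:compact}
Every sequence of Latinons has a subsequence that converges slicewise to a Latinon.
\end{prop}

The second assertion then follows from the next lemma, which is proved in Section~\ref{ssec:cut}.

\begin{lem}\label{lem:cut}
Semilatinons $L_n$ converge slicewise to a Latinon $L$ if and only if $\deltaL(L,L_n)\to0$.
\end{lem}

\begin{remark}[Finite matrices]\label{rem:finite}
For $M\in[0,1]^{n\times n}$, let $L^M$ be the semilatinon with $f=\mathrm{id}$ whose value at $(x,y)$ is the Dirac measure at $M_{\lceil nx\rceil,\lceil ny\rceil}$. Let $K$ be a Latin square of order $n$, and take the $k\times\ell$ sample of $L^{K/n}$. Conditioned on hitting $k$ different rows and $\ell$ different columns, $nZ^*$ is a uniformly random submatrix of $K$. Therefore
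\begin{equation}\label{eq:finite}
|t(A,L^{K/n})-t(A,K)|\le(k^2+\ell^2)/n\qquad\text{for }A\in\mathcal R(k,\ell).
\end{equation}
Spreading each Dirac measure at $a/n$ uniformly over $(\frac{a-1}n,\frac an]$ turns $L^{K/n}$ into a Latinon, and changes each slice by at most $1/n$ in $L^1$. So Proposition~\ref{prop:compact} and Lemma~\ref{lem:count} also give a left-convergent subsequence of any sequence of Latin squares of growing orders.
\end{remark}

\section{Proof of the counting lemma}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $A\in\mathcal R(k,\ell)$. Let $X_n\in[0,1]^{k+\ell+k\ell}$ list the numbers $f_n(x_i)$, $f_n(y_j)$ and $Z_{ij}$ in the sample of $L_n$, and define $X$ in the same way for $L$. After a change of variables, the distribution function of $X_n$ at a point with coordinates $a_i,b_j,z_{ij}\in Q$ equals
\[
\int_{\Omega^{k+\ell}}\prod_i\one[f_n(\vphi_n(x_i))\le a_i]\;\prod_j\one[f_n(\psi_n(y_j))\le b_j]\;\prod_{i,j}W_{n,z_{ij}}^{\vphi_n,\psi_n}(x_i,y_j).
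\]
Replace the factors one at a time by their counterparts for $L$. Each indicator converges in $L^1$, because $f_n\circ\vphi_n$ and $f_n\circ\psi_n$ converge to $f$ in measure and the sets $\{f=a\}$ are null. To replace the factor indexed by $(i,j)$, fix all variables except $x_i$ and $y_j$. The other factors then multiply to $u(x_i)v(y_j)$ with $0\le u,v\le1$. By~\eqref{eq:uv}, the integral changes by at most $\cutn{W_{n,z_{ij}}^{\vphi_n,\psi_n}-W_{z_{ij}}}$, which tends to $0$.

Thus the distribution functions of $X_n$ converge to that of $X$ on $Q^{k+\ell+k\ell}$. On the boundary of the event in~\eqref{eq:density} there is a tie between two row positions, two column positions or two entries. For the Latinon $L$ this has probability $0$. The portmanteau theorem gives $t(A,L_n)\to t(A,L)$.
\end{proof}

\section{Proof of compactness}\label{sec:compact}

We need two lemmas. The first approximates a slice by rectangles, and the second makes the sides of the rectangles converge.

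\begin{lem}[Frieze and Kannan~\cite{FK}]\label{lem:FK}
For every $F:\Omega^2\to[0,1]$ and $m\in\mathbb N$ there is a function $G=\sum_{r=1}^{m^2}c_r\one_{S_r\times T_r}$ with all $|c_r|\le1$ and $\cutn{F-G}\le1/m$.
\end{lem}

\begin{proof}
Start with $E=F$. While there are $S,T$ such that $c=\int_{S\times T}E$ has $|c|>1/m$, replace $E$ by $E-c\one_{S\times T}$. We have
\[
\|E-c\one_{S\times T}\|_2^2=\|E\|_2^2-2c^2+c^2\lambda(S)\lambda(T)<\|E\|_2^2-1/m^2 .
\]
So $|c|\le\|E\|_2\le1$ throughout, and the process stops within $m^2$ steps. Take $G=F-E$, padded with zero terms.
\end{proof}

\begin{lem}[Sorting lemma]\label{lem:sort}
Let $S_{n,r}\subseteq\Omega$ for $n,r\in\mathbb N$. There are relabellings $\vphi_n$ and a subsequence of indices $n$ along which $\one_{S_{n,r}}\circ\vphi_n$ converges in $L^1$ for every $r$.
\end{lem}

\begin{proof}
Partition $\Omega$ according to the binary word $(\one_{S_{n,1}}(x),\dots,\one_{S_{n,n}}(x))$. Choose $\vphi_n$ so that the preimages of the parts are consecutive intervals, in the lexicographic order of the words. Words with given first $r$ letters are consecutive in this order. So for $n\ge r$ the set $\vphi_n^{-1}(S_{n,r})$ is a union of $2^{r-1}$ intervals, possibly of length zero. By a diagonal argument, all these countably many sequences of endpoints converge along a subsequence.
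\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Let $L_n=(W_n,f_n)$ be Latinons. For $z\in Q$ and $m\in\mathbb N$, Lemma~\ref{lem:FK} gives a combination $G_{n,z,m}$ of $m^2$ rectangles with
\begin{equation}\label{eq:G}
\cutn{W_{n,z}-G_{n,z,m}}\le1/m .
\end{equation}
List the sides of all these rectangles and the sets $\{f_n\ge z\}$, $z\in Q$, using the same enumeration for every $n$. Apply Lemma~\ref{lem:sort} to these lists. Replace $L_n$ by the Latinon $(W_n^{\vphi_n,\vphi_n},f_n\circ\vphi_n)$, and relabel $G_{n,z,m}$ accordingly. Pass to a further subsequence along which all the coefficients of the rectangles converge and each slice converges weakly. Then, for all $z\in Q$ and $m\in\mathbb N$,
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\lfloor mf_n\rfloor=\sum_{r=1}^m\one[f_n\ge r/m]$ converges in $L^1$;
\item\label{b} $G_{n,z,m}$ converges in $L^1$ to some $G_{z,m}$;
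\item\label{c} $W_{n,z}$ converges weakly in $L^2$ to some $F_z$.
\end{enumerate}

Since $|f_n-\lfloor mf_n\rfloor/m|\le1/m$, \ref{a} shows that $(f_n)$ is Cauchy in $L^1$. Its limit $f$ is measure preserving, because every $f_n$ is. Passing to the limit in~\eqref{eq:G} on each fixed rectangle, \ref{b} and~\ref{c} give $\cutn{F_z-G_{z,m}}\le1/m$. Hence $\limsup_n\cutn{W_{n,z}-F_z}\le2/m$ for every $m$, that is, $\cutn{W_{n,z}-F_z}\to0$.

It remains to see that the $F_z$ are the slices of a Latinon. As weak limits they satisfy~\eqref{eq:linear}, and outside a single null set we have $0\le F_z\le F_{z'}\le F_1=1$ for all $z<z'$ in $Q$. Outside that set, let $W(x,y)$ be the probability measure on $[0,1]$ whose distribution function at $z\in[0,1)$ is
\[
\inf\{F_{z'}(x,y): z'\in Q,\ z'>z\}.
\]
This is nondecreasing and right-continuous in $z$, and measurable in $(x,y)$. For $z\in Q\setminus\{1\}$ we have $W_z\ge F_z$ and $\int W_z\le\inf_{z'>z}\int F_{z'}=z=\int F_z$. So $W_z=F_z$ almost everywhere, and this also holds for $z=1$. By~\eqref{eq:linear}, $(W,f)$ is a Latinon, and it is the slicewise limit.
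\end{proof}

\section{Proof of the equivalence of convergence}\label{sec:equiv}

\subsection{Slices and the cut distance}\label{ssec:cut}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $(W,f)$ be a Latinon and $(U,g)$ a semilatinon. For $q\in\mathbb N$ put $\eta_q=\max_{c\in[q]}\cutn{W_{c/q}-U_{c/q}}$. The lemma follows by applying the next two estimates to relabelled copies of $L_n$:
\begin{gather}
\tfrac12\|f-g\|_1\le\cutn{O^f-O^g}\le4\|f-g\|_1^{1/2},\label{eq:order}\\
\eta_q\le\cutnL{W-U}\le2\eta_q+2/q.\label{eq:values}
\end{gather}

For the lower bound in~\eqref{eq:order}, note that $\int O^f(x,y)\dd x=f(y)$, and likewise for $g$. Since $\int f=\int g$, the integral of $O^f-O^g$ over $\Omega\times\{f>g\}$ is $\frac12\|f-g\|_1$. For the upper bound let $h=|f-g|$ and $\eps>0$. If $O^f(x,y)\ne O^g(x,y)$ then $|f(x)-f(y)|\le h(x)+h(y)$. So either $|f(x)-f(y)|\le\eps$ or $h(x)+h(y)>\eps$. Such pairs have measure at most $2\eps+2\|h\|_1/\eps$, and we optimise over $\eps$.

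The lower bound in~\eqref{eq:values} is clear. For the upper bound, divide $[0,1]$ into the cells $[0,\frac1q],(\frac1q,\frac2q],\dots,(\frac{q-1}q,1]$. Given an interval $V$, let $V_+$ be the union of the cells that meet $V$. Then $W(\cdot,\cdot)(V_+)$ is a slice or a difference of two slices, and the same holds for $U$. Also $\int_{\Omega^2}W(x,y)(V_+\setminus V)=\lambda(V_+\setminus V)\le2/q$. Hence
\[
\int_{S\times T}U(x,y)(V)\le\int_{S\times T}U(x,y)(V_+)\le\int_{S\times T}W(x,y)(V)+2\eta_q+2/q .
\]
The union of the cells contained in $V$ gives the matching bound from below.
\end{proof}

\subsection{A sampling lemma}

The next lemma allows the sample to be perturbed. This lets us use it for both remaining theorems.

\begin{lem}[Sampling lemma]\label{lem:sample}
Let $L=(W,f)$ be a Latinon. For each $n$ take its $n\times n$ sample, together with a random matrix $M\in[0,1]^{n\times n}$ that takes finitely many values. If $n^{-2}\sum_{i,j}\Expect|M_{ij}-Z_{ij}|\to0$, then $\Expect\,\deltaL(L,L^{M^*})\to0$.
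\end{lem}

\begin{proof}
For $u\in\Omega$, let $\sigma(u)$ be the index of the $\lceil nu\rceil$-th smallest of $x_1,\dots,x_n$, in the usual order of $[0,1]$, and let $\xi(u)=x_{\sigma(u)}$. Define $\tau$ and $\zeta(v)=y_{\tau(v)}$ from $y_1,\dots,y_n$ in the same way. We claim that
\begin{equation}\label{eq:L1}
\Expect\|G^{\xi,\zeta}-G\|_1\to0\qquad\text{for every }G\in L^1(\Omega^2).
\end{equation}
For continuous $G$ this holds because $\Expect\sup_u|\xi(u)-u|\le\gamma_n+1/n$, and likewise for $\zeta$. It extends to all $G$ by density, since $\Expect\|G^{\xi,\zeta}\|_1=n^{-2}\sum_{i,j}\Expect|G(x_i,y_j)|=\|G\|_1$.

Let $\vphi$ be the relabelling that translates each interval $\sigma^{-1}(i)$ onto the interval occupied by row $i$ of $M$ in $L^{M^*}$. Define $\psi$ likewise for the columns. If $H$ is the empirical distribution function of $f(x_1),\dots,f(x_n)$, then $\vphi(u)$ is within $1/n$ of $H(f(\xi(u)))$. So $\Expect\|\vphi-f\circ\xi\|_1\le\gamma_n+1/n$. Taking $G(x,y)=f(x)$ in~\eqref{eq:L1}, we get $\Expect\|\vphi-f\|_1\to0$. Similarly $\Expect\|\psi-f\|_1\to0$.

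Now fix $z\in Q$. Relabelled by $\vphi$ and $\psi$, the slice of $L^{M^*}$ at $z$ is $\one[M_{\sigma(u),\tau(v)}\le z]$. We pass from it to $W_z$ in three steps, each of expected size $o(1)$ in the cut norm. Let $\eps>0$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item Replace $M$ by $Z$. We have $|\one[M_{ij}\le z]-\one[Z_{ij}\le z]|\le\one[|Z_{ij}-z|\le\eps]+|M_{ij}-Z_{ij}|/\eps$. So the expected change in $L^1$ is at most $2\eps+o(1)$.
\item Replace each $\one[Z_{ij}\le z]$ by its conditional mean $W_z(x_i,y_j)$. The change is a step function with cut norm
\[
n^{-2}\max_{I,J\subseteq[n]}\Bigl|\sum_{i\in I,\,j\in J}\bigl(\one[Z_{ij}\le z]-W_z(x_i,y_j)\bigr)\Bigr| .
\]
By Hoeffding's inequality, applied conditionally on the $x_i$ and $y_j$, this exceeds $\eps$ with probability at most $2\cdot4^n\exp(-2\eps^2n^2)=o(1)$.
\item We have reached $W_z^{\xi,\zeta}$. Replace it by $W_z$, using~\eqref{eq:L1}.
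\end{enumerate}
By~\eqref{eq:order} and~\eqref{eq:values}, $\limsup_n\Expect\,\deltaL(L,L^{M^*})\le2/q$ for every $q$.
\end{proof}

\subsection{Densities determine the Latinon}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
If $\deltaL(L,L_n)\to0$, then Lemmas~\ref{lem:cut} and~\ref{lem:count} give left-convergence.

For the converse, we first show that Latinons $L,L'$ with the same densities have distance $0$. In the $n\times n$ sample of $L$, let $H$ be the empirical distribution function of all $n^2$ entries, and let $M_{ij}=H(Z_{ij})$. Since $H$ is the average of the empirical distribution functions of the rows, \eqref{eq:iid} gives $\Expect|M_{ij}-Z_{ij}|\le\gamma_n$. For $A\in\mathcal R(n,n)$ we have $M^*=A/n^2$ with probability $t(A,L)$. The same applies to $L'$. So the triangle inequality and Lemma~\ref{lem:sample} give
\[
\deltaL(L,L')\le\sum_{A\in\mathcal R(n,n)}t(A,L)\Bigl(\deltaL(L,L^{A/n^2})+\deltaL(L',L^{A/n^2})\Bigr)\to0 .
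\]
Now let $(L_n)$ left-converge to $L$. By Theorem~\ref{thm:compact}, each subsequence has a further subsequence that converges in both senses to some Latinon $L'$. This $L'$ has the same densities as $L$, so $\deltaL(L,L')=0$. Hence $\deltaL(L,L_n)\to0$.
\end{proof}

\section{Approximating Latinons}\label{sec:approx}

Let $R,C,D$ be disjoint finite sets of \emph{points} with positive integer weights $w$, each set having total weight $n$. An \emph{outline} is a multiset of triples from $R\times C\times D$ in which any two points $u,v$ from different sets lie together in exactly $w(u)w(v)$ triples. When all weights are $1$, an outline is a Latin square of order $n$, written as its set of triples (row, column, symbol).

\begin{lem}[Hilton~\cite{Hilton}]\label{lem:hilton}
In any outline we can split each point $u$ into $w(u)$ copies of weight $1$, and replace each point of each triple by one of its copies, so as to obtain a Latin square.
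\end{lem}

\begin{proof}
It is enough to split one point $u$ and obtain an outline again. By symmetry, let $u\in D$. The triples through $u$ form a bipartite multigraph on $R\cup C$ in which $v$ has degree $w(u)w(v)$. Divide each $v$ temporarily into $w(v)$ vertices of degree $w(u)$. By K\H{o}nig's theorem, the resulting multigraph splits into $w(u)$ perfect matchings. Give one matching to each copy of $u$. Each copy then lies with each $v\in R\cup C$ in exactly $w(v)$ triples, and the other counts are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $n$ be large, and put $m=\lfloor n^{0.1}\rfloor$, $s=\lceil n^{0.9}\rceil$ and $r=n-s$. Give the numbers in $(\frac{c-1}m,\frac cm]$ the \emph{colour} $c\in[m]$, and give a symbol $a\in[n]$ the colour of $a/n$. The number $N_c$ of symbols of colour $c$ is within $1$ of $n/m$.

Take the $n\times n$ sample of $L$, and consider the entries $Z_{ij}$ with $i,j\le r$. Among these, let $p_{ic}$, $p'_{jc}$ and $e_c$ count the entries of colour $c$ in row $i$, in column $j$ and in total. By~\eqref{eq:iid}, each $p_{ic}$ and $p'_{jc}$ is binomial with mean $r/m$. By Hoeffding's inequality, with probability $1-o(1)$ they are all within $n^{2/3}$ of $r/m$. Suppose that this happens. Since $s/m\ge n^{0.8}$, $s^2/m\ge n^{1.7}$ and $r^2=(r-s)n+s^2$, we get
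\begin{gather*}
p_{ic},\,p'_{jc}\le\frac nm-\frac sm+n^{2/3}\le N_c,\\
e_c\ge\frac{r^2}m-n^{5/3}\ge(r-s)\frac nm+n\ge(r-s)N_c .
\end{gather*}

Let $R$ and $C$ each consist of $r$ points $1,\dots,r$ of weight $1$ and a point $\infty$ of weight $s$. Let $D=[m]$, where $c$ has weight $N_c$. For $i,j\in[r]$ and $c\in[m]$, take triples with the following multiplicities, which we have just shown to be nonnegative:
\[
\begin{array}{ll}
(i,j,c):\ \one[Z_{ij}\text{ has colour }c],\qquad&(i,\infty,c):\ N_c-p_{ic},\\[3pt]
(\infty,j,c):\ N_c-p'_{jc},&(\infty,\infty,c):\ e_c-(r-s)N_c.
\end{array}
\]
This is an outline. Indeed, the row--column pairs $(i,j)$, $(i,\infty)$, $(\infty,j)$ and $(\infty,\infty)$ lie in $1$, $n-r=s$, $n-r=s$ and $r^2-(r-s)n=s^2$ triples, respectively. A row $i\in[r]$ and a colour $c$ lie in $N_c$ triples. The row $\infty$ and $c$ lie in $(rN_c-e_c)+e_c-(r-s)N_c=sN_c$ triples. Column--colour pairs are symmetric.

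Apply Lemma~\ref{lem:hilton}. Name the copies of $\infty$ by $r+1,\dots,n$, and the copies of $c$ by the symbols of colour $c$. We obtain a Latin square $K$ of order $n$ in which $K_{ij}$ has the colour of $Z_{ij}$ for all $i,j\le r$. On the exceptional event, let $K$ be any Latin square of order $n$. Then
\[
n^{-2}\sum_{i,j}\Expect|K_{ij}/n-Z_{ij}|\le\frac1m+\frac{2s}n+o(1)\to0 .
\]
The sorted matrix $K^*$ is again a Latin square, and $\Expect\,\deltaL(L,L^{K^*/n})\to0$ by Lemma~\ref{lem:sample}. So there are Latin squares $K_n$ of order $n$ with $\deltaL(L,L^{K_n/n})\to0$. By Lemmas~\ref{lem:cut} and~\ref{lem:count} and by~\eqref{eq:finite}, they left-converge to $L$.
\end{proof}

\section{Possible further work}

The Latin square built in Section~\ref{sec:approx} depends on arbitrary choices of matchings. It would be interesting to know whether counting these choices says anything about the entropy conjecture in~\cite[Section~12.2]{GHHS}. The higher dimensional permutations discussed in~\cite[Section~12.3]{GHHS} will need other ideas, since K\H{o}nig's theorem fails for $3$-partite $3$-uniform hypergraphs.

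\end{document}
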